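\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rado's covering problem and kissing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How much of the volume of a finite union of unit balls in $\RR^d$ can always be retained by a disjoint sub-collection? Denote the optimal fraction by $f(B^d)$. Dall'Ara and Dumitrescu recently showed that $2.910^{-d}\leq f(B^d)\leq 2.447^{-d}$ for large $d$. We prove that
\[ f(B^d)=\Omega\big(d^{3/2}\log d\cdot\rho^{-d}\big),\qquad \rho=\tfrac{3\sqrt3}{2}=2.598\ldots. \]
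For balls of arbitrary radii we obtain the fraction $\frac12\rho^{-d}$ in every dimension, and a polynomial time algorithm that achieves it up to a constant.

Improving the first bound by any unbounded factor would improve the best known lower bound for the kissing number $\tau_d$. We also prove a converse at the exponential scale: the base $\rho$ is optimal \emph{if and only if} the Chabauty--Shannon--Wyner bound $\tau_d\geq(2/\sqrt3)^d$ is optimal up to a factor $e^{o(d)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The covering problem of T.~Rad\'o~\cite{Ra28} and R.~Rado~\cite{R49} asks for the best constant in the finite Vitali covering lemma. We recall its statement and the recent progress on it; the earlier history is surveyed in~\cite{DDsurvey}.

Write $|E|$ for the Lebesgue measure of $E$, and let $K\subseteq\RR^d$ be a symmetric convex body. The constant $F(K)$ is the largest number such that every finite collection $\mathcal C$ of homothetic copies of $K$ has a disjoint sub-collection $\mathcal S$ with
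\[ |\cup_{K'\in\mathcal S}K'|\geq F(K)\,|\cup_{K'\in\mathcal C}K'|. \]
Allowing only translates of $K$ gives the constant $f(K)$. Our main concern is the closed Euclidean unit ball $K=B^d$.

Classically, $3^{-d}\leq F(K)\leq f(K)\leq 2^{-d}$. Dall'Ara~\cite{D25} showed that the two constants differ by at most a polynomial factor:
\begin{equation}\label{eq:comparison}
F(K)\geq (e+o(1))^{-1}(d\log d)^{-1}f(K).
\end{equation}
(Logarithms are natural.) Xie and Ge~\cite{XG26} proved that $f(B^d)=\Omega(d\,3^{-d})$. The base $3$ was first lowered by Dall'Ara and Dumitrescu~\cite{DD26}, who obtained
\[ (2^d+\rho_2^d)^{-1}\leq f(B^d)=O(2.447^{-d}),\qquad \rho_2=\sqrt{5+2\sqrt3}=2.909\ldots. \]
Their lower bound comes from an exchange argument for maximum independent sets, and their upper bound from the Kabatiansky--Levenshtein bound for spherical codes~\cite{KL78}. They also announce a further refinement of the exchange argument, without stating a value. Our main result is the following.

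\begin{theorem}[Euclidean lower bound]\label{thm:main}
Let $\rho:=3\sqrt3/2=2.598\ldots$. In every dimension,
\begin{equation}\label{eq:mainF}
F(B^d)\geq\tfrac12\,\rho^{-d}.
\end{equation}
Moreover, there is an absolute constant $c_0>0$ such that, for all $d\geq2$,
\begin{equation}\label{eq:mainf}
f(B^d)\geq c_0\,d^{3/2}\log d\cdot\rho^{-d}\qquad\text{and}\qquad F(B^d)\geq c_0\,d^{1/2}\rho^{-d}.
\end{equation}
\end{theorem}

The proof of \eqref{eq:mainF} is short. It also improves the bounds of~\cite{DD26} for $\ell^p$-balls (Theorem~\ref{thm:lp}), and it is constructive.

\begin{theorem}[Euclidean lower bound, algorithmic version]\label{thm:alg}
Given $n$ balls of arbitrary radii in $\RR^d$, a randomized algorithm running in time polynomial in $n$ and $d$ finds a disjoint sub-collection which, with probability at least $3/4$, occupies a fraction at least $\frac13\rho^{-d}$ of their union.
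\end{theorem}

Is $\rho$ the true base? Let $\tau_d$ be the kissing number, that is, the largest number of unit vectors in $\RR^d$ at mutual distances at least $1$. One has $(2/\sqrt3)^d<\tau_d<3^d$. The lower bound is due to Chabauty, Shannon and Wyner~\cite{C53,S59,W65}, and whether its base can be raised is a long-standing open problem. We show that the two questions are equivalent.

\begin{theorem}[Comparison with kissing numbers]\label{thm:kissing}
Let $d\geq3$, and define $\gamma\in(0,1)$ by $\tau_d=(2/\sqrt3)^d e^{\gamma d}$. Then
\begin{equation}\label{eq:kissing}
\frac{1}{30d}\,e^{\gamma^4d/3072}\,\rho^{-d}\ \leq\ f(B^d)\ \leq\ e^{\gamma d}\rho^{-d}=\frac{\tau_d}{3^d}.
\end{equation}
Consequently, $f(B^d)=\rho^{-d+o(d)}$ if and only if $\tau_d=(2/\sqrt3)^{d+o(d)}$. The same equivalence holds for $F(B^d)$.
\end{theorem}

The upper bound in \eqref{eq:kissing} is an instance of the construction in~\cite{DD26}; the new part is the lower bound. To our knowledge, the best lower bound for kissing numbers in high dimension is $\tau_d=\Omega(d^{3/2}\log d\,(2/\sqrt3)^d)$, due to Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}, who improved on~\cite{JJP18}. Our estimate for $f(B^d)$ in \eqref{eq:mainf} is exactly $3^{-d}$ times this quantity. So it cannot be improved by an unbounded factor without a new bound for $\tau_d$. We do not decide whether $\rho$ is optimal, and we do not improve the unconditional upper bound $O(2.447^{-d})$.

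Three ingredients come from earlier work. The partition of the union into cells is that of Xie and Ge~\cite{XG26}. Counting adjacent pairs by orienting them appears in Jenssen, Joos and Perkins~\cite{JJP19} and in the weighted lens lemma of~\cite{XG26}; there it is applied inside one neighborhood, while we orient the whole graph. The factor $d\log d$ comes from the independent set theorem and the Poisson discretization of~\cite{CJMS}.

Inequality \eqref{eq:mainF} is proved in Section~\ref{sec:sigma}, from a theorem on general bodies given in Section~\ref{sec:general}. Section~\ref{sec:alg} contains the algorithm, Section~\ref{sec:poly} the proof of \eqref{eq:mainf}, and Section~\ref{sec:kissing} the proof of Theorem~\ref{thm:kissing}.

\subsection{Statement on AI usage}
This manuscript, including its proofs, was produced by an AI language model.

\section{A general theorem}\label{sec:general}

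\subsection{Bodies and cells}\label{sec:cells}
Let $\nm{\cdot}$ be the norm with unit ball $K$. Consider homothetic copies $K_i=x_i+r_iK$, $1\leq i\leq n$, with union $U$. The \emph{cells}
\[ V_i:=K_i\setminus\cup_{j<i}K_j \]
partition $U$. Put $m_i:=|V_i|$, and write $i\sim j$ if $K_i\cap K_j\neq\emptyset$. In particular, $i\sim i$.

\subsection{Moving the centers}
Vitali's argument uses the fact that, of two intersecting bodies, the smaller lies in the threefold dilate of the larger. We compare two \emph{points} instead, one in each body, and let the center of the dilate depend on the point.

\begin{definition}\label{def:sigma}
For $t\in[0,1]$, let $\sigma(K,t)$ be the least $\sigma$ with the following property. If $x+rK$ and $y+sK$ intersect, $u=x+a\in x+rK$ and $v=y+b\in y+sK$, then
\[ \nm{v-(x-ta)}\leq\sigma r\qquad\text{or}\qquad\nm{u-(y-tb)}\leq\sigma s. \]
Set $\sigma(K):=\inf_t\sigma(K,t)$.
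\end{definition}

With $w=y-x$, the hypotheses read $\nm w\leq r+s$, $\nm a\leq r$, $\nm b\leq s$. The two norms in the conclusion are
\begin{equation}\label{eq:twonorms}
\nm{w+b+ta}\qquad\text{and}\qquad\nm{w-a-tb}.
\end{equation}
The choice $t=0$ gives $\sigma(K)\leq3$.

\begin{lemma}\label{lem:select}
Every nonempty $I\subseteq\{1,\ldots,n\}$ contains an index $i$ such that
\[ \sum_{j\in I,\ j\sim i}m_j\leq2\sigma(K)^d|K_i|. \]
\end{lemma}

\begin{proof}
We may assume that $\sum_{i\in I}m_i>0$. Fix $t$ and let $\sigma=\sigma(K,t)$. To each $u\in V_i$ attach the body
\[ L(u):=x_i-t(u-x_i)+\sigma r_iK, \]
of volume $\sigma^d|K_i|$. If $u\in V_i$, $v\in V_j$ and $i\sim j$, then $v\in L(u)$ or $u\in L(v)$. Measuring the set of such pairs $(u,v)$ with $i,j\in I$, we get
\[ \sum_{i\in I}m_i\sum_{j\in I,\ j\sim i}m_j\leq2\sum_{i\in I}m_i\,\sigma^d|K_i|. \]
Take the infimum over $t$ and compare the two weighted averages over $i$.
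\end{proof}

\subsection{General theorem}

\begin{theorem}\label{thm:general}
For every symmetric convex body $K\subseteq\RR^d$ we have $F(K)\geq\frac12\sigma(K)^{-d}$.
\end{theorem}

\begin{proof}
Start with $I=\{1,\ldots,n\}$. Select the body $K_i$ given by Lemma~\ref{lem:select}, remove from $I$ all $j\sim i$, and repeat until $I$ is empty. The selected bodies are disjoint. Each step removes cells of total volume at most $2\sigma(K)^d$ times that of the selected body, and the cells have total volume $|U|$.
\end{proof}

\section{The constant $\sigma(K)$}\label{sec:sigma}

\subsection{Computation in the Euclidean case}
For the Euclidean norm and all $w,a,b\in\RR^d$,
\begin{equation}\label{eq:identity}
\nm{w+b+\tfrac12a}^2+\nm{w-a-\tfrac12b}^2+\nm{\tfrac12w+a-b}^2=\tfrac94\big(\nm w^2+\nm a^2+\nm b^2\big).
\end{equation}
Indeed, the mixed terms cancel on expanding the squares.

\begin{proposition}\label{prop:euclid}
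We have $\sigma(B^d)\leq\rho$, with equality for $d\geq2$.
\end{proposition}

\begin{proof}
Take $t=1/2$. By \eqref{eq:identity}, the squares of the two norms in \eqref{eq:twonorms} add up to at most
\[ \tfrac94\big((r+s)^2+r^2+s^2\big)\leq\tfrac{27}4(r^2+s^2)=\rho^2r^2+\rho^2s^2. \]
So the first norm is at most $\rho r$ or the second is at most $\rho s$.

For the equality, let $r=s=1$, let $a,b$ be unit vectors at angle $\pi/3$, and let $w=2(b-a)$. Both squared norms are then $9-3(2-t)+(2-t)^2\geq27/4$.
\end{proof}

Theorem~\ref{thm:general} and Proposition~\ref{prop:euclid} prove \eqref{eq:mainF}.

\subsection{Comparison with the modulus of convexity}
For $\epsilon\in[0,2]$, the modulus of convexity $\delta_K(\epsilon)$ is the minimum of $1-\nm{e+e'}/2$ over $e,e'\in K$ with $\nm{e-e'}\geq\epsilon$.

\begin{proposition}\label{prop:convexity}
Suppose that $t\in[0,1]$ and $\delta_K(\epsilon)\geq\delta+\frac t2(\epsilon-1)$ for all $\epsilon\in[0,2]$. Then $\sigma(K)\leq3-2\delta$.
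\end{proposition}

\begin{proof}
The hypothesis gives $\nm{e+e'}+t\nm{e-e'}\leq2-2\delta+t$ for all $e,e'\in K$. Write $w=(r+s)e$, $a=ra'$, $b=sb'$ with $e,a',b'\in K$. Then
\begin{align*}
w+b+ta&=(1-t)re+s(e+b')+tr(e+a'),\\
w-a-tb&=(1-t)se+r(e-a')+ts(e-b').
\end{align*}
Hence the two norms in \eqref{eq:twonorms} add up to at most $(r+s)(1-t+2-2\delta+t)=(3-2\delta)(r+s)$.
\end{proof}

\begin{theorem}\label{thm:lp}
Let $1<p<\infty$, let $B^d_p$ be the unit ball of $\ell^p$ in $\RR^d$, and let $\delta_p$ be the modulus of convexity of $\ell^p$. Then
\[ F(B_p^d)\geq\tfrac12\big(3-2\delta_p(1)\big)^{-d}. \]
For $p\geq2$ the base equals $1+(2^p-1)^{1/p}$.
\end{theorem}

\begin{proof}
By~\cite{H56}, $1-\delta_p(\epsilon)$ is the largest $X$ such that $(X,\epsilon/2)$ lies in the set $\{|X|^p+|Y|^p\leq1\}$ if $p\geq2$, and in the set $\{|X+Y|^p+|X-Y|^p\leq2\}$ if $p\leq2$. Both sets are convex, invariant under sign changes and exchange of the coordinates, and contain $(\frac12,\frac12)$ in their interior. So a supporting line at $(1-\delta_p(1),\frac12)$ has normal $(1,t)$ with $t\in[0,1]$. This gives the hypothesis of Proposition~\ref{prop:convexity} with $\delta=\delta_p(1)$.
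\end{proof}

The base obtained in~\cite{DD26} is the larger number $3-2\delta_p(1/2)$.

\section{Algorithmic version}\label{sec:alg}

We count arithmetic operations, and assume that a uniform point of a ball can be sampled in time $O(d)$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $K_1,\ldots,K_n$ be the balls, with $n\geq2$. Sample $O(n^2\log n)$ uniform points in each $K_i$ and record the proportion that falls in $V_i$. By Hoeffding's inequality, with probability at least $3/4$ all these proportions are within $1/(6n)$ of $m_i/|K_i|$. Subtracting $1/(6n)$, truncating at zero and multiplying by $|K_i|$ yields numbers $\widetilde m_i\geq0$ with
\[ m_i-|K_i|/(3n)\leq\widetilde m_i\leq m_i. \]
In particular, $\sum_i\widetilde m_i\geq\frac23|U|$.

Run the greedy procedure of Theorem~\ref{thm:general}, choosing at each step the $i\in I$ that minimizes $|K_i|^{-1}\sum_{j\in I,\,j\sim i}\widetilde m_j$. By Lemma~\ref{lem:select} this minimum is at most $2\rho^d$. The output therefore has volume at least $\frac13\rho^{-d}|U|$. The running time is $O(dn^4\log n)$.
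\end{proof}

\section{The polynomial factor}\label{sec:poly}

From now on the norm is Euclidean. We fix a finite collection of \emph{unit} balls with union $U$, and denote by $\alpha$ the largest size of a disjoint sub-collection. The letter $C$ stands for absolute constants that may change from line to line, and
\[ D:=\rho^d|B^d|,\qquad D_*:=d^{-1/2}D. \]

\subsection{Tight pairs}\label{sec:tight}
For $u\in U$, let $x(u)$ be the center of the ball whose cell contains $u$, and put
\[ a(u):=u-x(u),\qquad c(u):=x(u)-\tfrac12a(u),\qquad z(u):=x(u)-2a(u). \]
Thus
\begin{equation}\label{eq:linear}
u=z(u)+3a(u),\qquad 2c(u)=u+z(u),\qquad 3x(u)=2u+z(u).
\end{equation}
Call $u,v\in U$ \emph{adjacent} if $\nm{x(u)-x(v)}\leq2$, and let $E\subseteq U^2$ be the set of adjacent ordered pairs. A set of pairwise non-adjacent points has at most $\alpha$ elements. For $(u,v)\in E$, identity \eqref{eq:identity} becomes
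\begin{multline}\label{eq:key}
\nm{v-c(u)}^2+\nm{u-c(v)}^2+\tfrac14\nm{z(u)-z(v)}^2\\
=\tfrac94\big(\nm{x(u)-x(v)}^2+\nm{a(u)}^2+\nm{a(v)}^2\big)\leq2\rho^2.
\end{multline}

It helps to keep in mind the example in which the centers fill the ball of radius $2$ about the origin and $x(u)$ is the center nearest to $u$. Most points $u$ then lie near the sphere of radius $3$, and $z(u)$ is close to the origin. Most neighbors of $u$ lie near an equator of the ball of radius $\rho$ about $c(u)$. In general, $z(u)$ plays the part of a local origin.

A pair $(u,v)\in E$ is \emph{$\eps$-tight} if both $\nm{v-c(u)}^2$ and $\nm{u-c(v)}^2$ exceed $(1-\eps)\rho^2$.

\begin{lemma}\label{lem:tight}
Let $0<\eps<1$.
\begin{enumerate}
\item[(i)] The pairs in $E$ that are not $\eps$-tight have measure at most $2e^{-\eps d/2}D|U|$.
\item[(ii)] If $(u,v)$ is $\eps$-tight, then $\nm{v-c(u)}^2\leq(1+\eps)\rho^2$ and $\nm{z(u)-z(v)}^2\leq8\eps\rho^2$. Moreover, $\nm{a(u)}^2\geq1-6\eps$ and $\nm{x(u)-x(v)}^2\geq4-6\eps$.
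\end{enumerate}
\end{lemma}

\begin{proof}
In (i), after possibly exchanging $u$ and $v$, the point $v$ lies in a ball of volume $(1-\eps)^{d/2}D$ determined by $u$. Part (ii) is immediate from \eqref{eq:key}.
\end{proof}

\subsection{The average degree}
Inequality \eqref{eq:key} gives $|E|\leq2D|U|$. We now gain a factor $\sqrt d$, which is best possible by the example above.

\begin{proposition}\label{prop:degree}
There is an absolute constant $C_1\geq1$ such that $|E|\leq C_1D_*|U|$ for all large $d$.
\end{proposition}

The idea is to confine most neighbors of $u$ to a slab of thickness $O(1/d)$. Define the \emph{height}
\[ h(u,v):=\ip{v-c(u)}{a(u)}. \]
Let $G_0$ be the set of $\frac18$-tight pairs. For these, $\nm{a(u)}\geq1/2$ and $|h(u,v)|\leq4$. We say that a symmetric Borel set $G\subseteq G_0$ has \emph{width} $W$ if there is a Borel function $\eta\colon U\to\RR$ such that
\[ |h(u,v)-\eta(u)|\leq W/d\qquad\text{for all }(u,v)\in G. \]

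We use two standard facts. The first is a slab bound. If $\nm e\geq1/2$, $y\in\RR$ and $\kappa\geq-1/2$, then
\begin{equation}\label{eq:slab}
\big|\{p\in\RR^d:\ \nm p^2\leq(1+\kappa)\rho^2,\ |\ip pe-y|\leq W/d\}\big|\leq CWe^{\kappa d/2}D_*,
\end{equation}
because $|B^{d-1}|\leq C\sqrt d\,|B^d|$. By \eqref{eq:key}, every adjacent pair satisfies $\nm{v-c(u)}\leq\rho$ in one of its two orders. Hence
\begin{equation}\label{eq:widthbound}
|G|\leq CWD_*|U|\qquad\text{if $G$ has width $W$}.
\end{equation}
The second is concentration on the sphere. Let $S\subseteq4B^d$ be a Borel set invariant under the orthogonal maps that fix pointwise a subspace $H$ with $\dim H\leq2$. Then, for $\xi\perp H$ and $y>0$,
\begin{equation}\label{eq:conc}
\big|\{p\in S:\ |\ip p\xi|>y\nm\xi\}\big|\leq2e^{-(d-2)y^2/32}|S|.
\end{equation}

\begin{lemma}\label{lem:halving}
There is an absolute constant $W_0\geq2$ such that the following holds for large $d$. If $G$ has width $W\in[W_0,4d]$, then it has a symmetric subset $G'$ of width $W/2$ with $|G\setminus G'|\leq CW^{-2}D_*|U|$.
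\end{lemma}

\begin{proof}
Put $\eps:=6\log W/d$. Thus $e^{\eps d/2}=W^3$, $\eps\leq6W/d$, and $\eps\to0$ as $d\to\infty$, uniformly in $W$. We write $\approx$ for equality up to $O(\eps)$, with absolute implied constants. For any fixed $A$, taking $y$ to be a sufficiently large constant multiple of $\sqrt\eps$ makes the right side of \eqref{eq:conc} at most $W^{-A}|S|$.

Let $G_1$ be the set of $\eps$-tight pairs in $G$. By \eqref{eq:slab} with $\kappa=-\eps$,
\[ |G\setminus G_1|\leq CW^{-2}D_*|U|. \]

\smallskip\noindent\emph{Step 1: one pair.}
Let $(u,v)\in G_1$, and put $a=a(u)$, $b=a(v)$, $\zeta=z(v)-z(u)$, $\theta=\ip\zeta b$. Then
\[ v-c(u)=\zeta+3b-\tfrac32a,\qquad u-c(v)=-\zeta+3a-\tfrac32b,\qquad x(v)-x(u)=\zeta+2(b-a). \]
By Lemma~\ref{lem:tight}, $\nm a^2\approx\nm b^2\approx1$ and $\nm\zeta^2\approx0$, so $\theta=O(\sqrt\eps)$. The first two vectors have squared norm $\approx\rho^2$, and subtracting these gives $\ip\zeta{a+b}\approx0$. The third has squared norm $\approx4$, which gives $\ip ab\approx\frac12+\theta$. In summary,
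\begin{equation}\label{eq:onepair}
\ip\zeta a\approx-\theta,\qquad\ip ab\approx\tfrac12+\theta,\qquad h(u,v)\approx h(v,u)\approx2\theta.
\end{equation}

\smallskip\noindent\emph{Step 2: paths.}
A \emph{path} is a triple $(u,v,u')$ with $(u,v),(v,u')\in G_1$. A set of paths is \emph{negligible} if its measure is at most $CW^{-4}D_*^2|U|$. Our goal is to show that
\begin{equation}\label{eq:goal}
h(v,u)\approx h(v,u')\qquad\text{outside a negligible set of paths.}
\end{equation}
For a path, let $a,b,a'$ be the values of $a(\cdot)$ at $u,v,u'$, and put
\[ \zeta_1=z(v)-z(u),\qquad\zeta_2=z(u')-z(v),\qquad\theta_1=\ip{\zeta_1}b,\qquad\theta_2=\ip{\zeta_2}{a'}. \]
By \eqref{eq:onepair}, the goal is $\theta_1\approx\theta_2$.

Fix $(u,v)\in G_1$. The vector $q=u'-c(v)$ lies in the set \eqref{eq:slab} with $e=b$, $y=\eta(v)$ and $\kappa=\eps$. This set has measure at most $CW^4D_*$, and is invariant under the orthogonal maps fixing $b$. Apply \eqref{eq:conc}, with $A=9$, to the components of $\zeta_1$ and of $a$ orthogonal to $b$. The components parallel to $b$ are controlled by $\ip qb=h(v,u')=O(\sqrt\eps)$. Integrating over $(u,v)$ and using \eqref{eq:widthbound}, we find that outside a negligible set
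\begin{equation}\label{eq:typical}
\ip q{\zeta_1}\approx0,\qquad\ip qa=O(\sqrt\eps),\qquad\ip{u-c(v)}{\zeta_2}\approx0.
\end{equation}
The last relation is the first one for the reversed path. Since $q=\zeta_2+3a'-\frac32b$ and $u-c(v)=-\zeta_1+3a-\frac32b$, relations \eqref{eq:onepair} and \eqref{eq:typical} give
\begin{equation}\label{eq:gram}
\ip{\zeta_1}{a'}\approx\tfrac12\theta_1,\qquad\ip a{a'}=\tfrac14+O(\sqrt\eps),\qquad\ip{\zeta_2}a\approx-\tfrac12\theta_2.
\end{equation}

\smallskip\noindent\emph{Step 3: fixing the endpoints.}
Fix $u$ and move the origin to $z(u)$. Then
\[ c(u)=\tfrac32a,\qquad v=\zeta_1+3b,\qquad u'=\zeta+3a',\qquad u'-\tfrac12v=q+\tfrac12\zeta_1, \]
where now $\zeta:=\zeta_1+\zeta_2=z(u')$. Note that $\zeta$ does not depend on $v$.

Consider a path satisfying \eqref{eq:typical}. We have $\nm{u'-\frac12v}^2\approx\rho^2$ and
\[ \ip{u'-\tfrac12v}{v}\approx3h(v,u')+\tfrac34h(u,v)=\tfrac{15}4\eta(u)+O(W/d). \]
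In the last step we used that $h(v,u')$ and $h(v,u)$ are both within $W/d$ of $\eta(v)$, and that $h(v,u)\approx h(u,v)$. Hence $(v,u')$ belongs to the set $\Omega\subseteq\RR^d\times\RR^d$ defined by $2\leq\nm v\leq4$ and
\begin{align*}
\nm{v-\tfrac32a}^2&\leq(1+\eps)\rho^2,&|\ip{v-\tfrac32a}a-\eta(u)|&\leq W/d,\\
\nm{u'-\tfrac12v}^2&\leq(1+C\eps)\rho^2,&|\ip{u'-\tfrac12v}v-\tfrac{15}4\eta(u)|&\leq CW/d.
\end{align*}
Two applications of \eqref{eq:slab} give $|\Omega|\leq W^CD_*^2$.

For fixed $u'$, the slice $\{v:(v,u')\in\Omega\}$ is invariant under the orthogonal maps fixing $H=\operatorname{span}(a,u')$ pointwise. Let $\zeta^\perp$ be the component of $\zeta$ orthogonal to $H$. Apply \eqref{eq:conc} to each slice, with $\xi=\zeta^\perp$ and $A$ large, and integrate over $u'$ and $u$. Since $\nm\zeta=O(\sqrt\eps)$ on paths, we obtain $\ip v{\zeta^\perp}\approx0$ outside a further negligible set.

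For the remaining paths consider
\[ \nu:=v-\tfrac65a-\tfrac25u'=3\big(b-\tfrac25(a+a')\big)+O(\sqrt\eps). \]
By \eqref{eq:onepair} and \eqref{eq:gram}, both $\ip\nu a$ and $\ip\nu{u'}$ are $O(\sqrt\eps)$. The vectors $a$ and $u'/3$ are nearly unit vectors with inner product near $1/4$. So the projection of $\nu$ onto $H$ has norm $O(\sqrt\eps)$. As $\nu-v\in H$, it follows that $\ip\nu\zeta\approx\ip v{\zeta^\perp}\approx0$.

On the other hand, \eqref{eq:onepair} and \eqref{eq:gram} give
\[ \ip b\zeta\approx\theta_1-\theta_2,\qquad\ip a\zeta\approx-\theta_1-\tfrac12\theta_2,\qquad\ip{a'}\zeta\approx\tfrac12\theta_1+\theta_2. \]
Therefore $\ip\nu\zeta\approx\frac{18}5(\theta_1-\theta_2)$. This proves \eqref{eq:goal}.

\smallskip\noindent\emph{Step 4: the new slabs.}
Let $C_2$ be the implied constant in \eqref{eq:goal}. Let $\eta'(v)$ be the least median of $h(v,\cdot)$ on the set $G_1(v)$ of $G_1$-neighbors of $v$, and put $\eta'(v)=0$ if this set is null. Call $u\in G_1(v)$ \emph{bad} for $v$ if $|h(v,u)-\eta'(v)|>C_2\eps$, and let $\beta(v)$ be the measure of the bad points.

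A bad $u$ satisfies $|h(v,u)-h(v,u')|>C_2\eps$ for at least half of the points $u'\in G_1(v)$, in measure. By \eqref{eq:goal}, $\int_U\beta^2\leq CW^{-4}D_*^2|U|$. The Cauchy--Schwarz inequality then gives $\int_U\beta\leq CW^{-2}D_*|U|$.

Remove from $G_1$ the pairs in which one point is bad for the other. The resulting set $G'$ has width $6C_2\log W$, and this is at most $W/2$ if $W_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
By Lemma~\ref{lem:tight}, $|E\setminus G_0|\leq2e^{-d/16}D|U|\leq CD_*|U|$. The set $G_0$ has width $4d$. Apply Lemma~\ref{lem:halving} repeatedly until the width drops below $W_0$. The losses are bounded by a geometric series with sum at most $CD_*|U|$. The set that remains has measure at most $CW_0D_*|U|$, by \eqref{eq:widthbound}.
\end{proof}

\subsection{Discretization}
We use the following result, together with the Mecke formula for Poisson processes~\cite[Chapter~4]{LP17}.

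\begin{theorem}[{\cite[Theorem 1.3]{CJMS}}]\label{thm:cjms}
Suppose that a graph on $N$ vertices has maximum degree at most $\Delta$, and that any two distinct vertices have at most $\Delta(2\log\Delta)^{-7}$ common neighbors. Then it has an independent set of size at least $(1-o(1))N\log\Delta/\Delta$, where $o(1)\to0$ as $\Delta\to\infty$.
\end{theorem}

\begin{proof}[Proof of \eqref{eq:mainf}]
By \eqref{eq:comparison} and \eqref{eq:mainF}, it suffices to prove the bound for $f(B^d)$ with $d$ large. Put $\eps:=20\log d/d$ and $\ell:=4\rho\sqrt{8\eps}$.

Let $U'$ be the set of $u\in U$ whose neighbors have measure at most $4C_1D_*$ and whose non-$\eps$-tight neighbors have measure at most $8d^{-10}D$. Proposition~\ref{prop:degree}, Lemma~\ref{lem:tight}(i) and Markov's inequality give $|U'|\geq|U|/2$.

We claim that if $u,u'\in U'$ and $\nm{u-u'}>\ell$, then their common neighbors have measure at most $17d^{-10}D$. Those that do not form $\eps$-tight pairs with both $u$ and $u'$ contribute at most $16d^{-10}D$. If some $v$ does form $\eps$-tight pairs with both, then $\nm{z(u)-z(u')}\leq\ell/2$ by Lemma~\ref{lem:tight}(ii). So $\nm{c(u)-c(u')}\geq\ell/4$ by \eqref{eq:linear}. By the parallelogram identity, every such $v$ satisfies
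\[ \nm{v-\tfrac12(c(u)+c(u'))}^2\leq(1+\eps)\rho^2-\ell^2/64=(1-\eps)\rho^2. \]
These points contribute at most $d^{-10}D$, which proves the claim.

Take a Poisson process on $U'$ with intensity $\lambda:=(4\ell^d|B^d|)^{-1}$, and put
\[ \Delta:=8C_1\lambda D_*,\qquad m:=d^{-8}\Delta. \]
Then $\log\Delta=(\frac12+o(1))d\log d$, and so $m\leq\Delta(2\log\Delta)^{-7}$. Delete each point $u$ of the process for which one of the following holds:
\begin{enumerate}
\item[(a)] another point of the process lies within distance $\ell$ of $u$;
\item[(b)] $u$ has more than $\Delta$ neighbors in the process;
\item[(c)] some point $u'$ of the process with $\nm{u-u'}>\ell$ shares at least $m$ neighbors in the process with $u$.
\end{enumerate}
Given $u$, event (a) has probability at most $1/4$. Event (b) has probability $o(1)$, since the degree is Poisson with mean at most $\Delta/2$. In (c) we must have $\nm{u-u'}\leq6$, and for each such $u'$ the number of common neighbors is Poisson with mean at most $17d^{-10}\lambda D\leq e^{-2}m$. Hence (c) has probability at most $\lambda6^d|B^d|e^{-m}=o(1)$.

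In some outcome, therefore, at least $(\frac34-o(1))\lambda|U'|\geq\lambda|U|/3$ points survive. Theorem~\ref{thm:cjms} applies to the graph that they span, and gives
\[ \alpha\geq(1-o(1))\frac{\lambda|U|}3\cdot\frac{\log\Delta}{8C_1\lambda D_*}=\frac{1-o(1)}{48C_1}\,d^{3/2}\log d\cdot\rho^{-d}\,\frac{|U|}{|B^d|}.\qedhere \]
\end{proof}

\section{Upper bound and kissing numbers}\label{sec:kissing}

We now prove Theorem~\ref{thm:kissing}. The equivalence stated there follows from \eqref{eq:kissing}, \eqref{eq:mainF} and \eqref{eq:comparison}, so only \eqref{eq:kissing} needs proof.

\subsection{The upper bound}
Take the unit balls centered at the points of a fine finite net of $2B^d$. The volume of their union is arbitrarily close to $3^d|B^d|$. Two points of $2B^d$ at distance greater than $2$ are nonzero and subtend an angle greater than $\pi/3$ at the origin. A disjoint sub-collection thus has at most $\tau_d$ members, and $f(B^d)\leq\tau_d3^{-d}$.

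\subsection{Transferring a kissing configuration}
By Lemma~\ref{lem:tight}, adjacent pairs with distant local origins $z(u),z(v)$ are exponentially rare. We avoid the other adjacent pairs by sampling from kissing configurations placed near the local origins. The next lemma spreads such a configuration evenly.

\begin{lemma}\label{lem:newton}
Let $d\geq3$ and $s>0$. There is a random finite set $Z\subseteq\RR^d$, with mutual distances at least $s$, whose intensity is constant on $sB^d$ and equal there to $\tau_d/(2d\,s^d|B^d|)$.
\end{lemma}

\begin{proof}
By scaling we may take $s=1$. Rotate an optimal kissing configuration uniformly at random. Then translate it by an independent random vector with density $(2d|B^d|)^{-1}\nm\xi^{2-d}$ on $\{\nm\xi\leq2\}$. The intensity at a point $u$ with $\nm u<1$ is $\tau_d/(2d|B^d|)$ times the mean of $\nm{u-\omega}^{2-d}$ over unit vectors $\omega$. This mean equals $1$, by Newton's shell theorem.
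\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:kissing}]
We keep the notation of Section~\ref{sec:tight}. Put
\[ t:=\gamma/4,\qquad s:=3+3t,\qquad\eps:=t^4/6. \]
Let $\Pi$ be a Poisson process on $\RR^d$ with intensity $((3t+3t^2)^d|B^d|)^{-1}$. To each $y\in\Pi$ attach an independent copy of the set in Lemma~\ref{lem:newton}, and keep each of its points independently with a probability $p$ to be chosen. Call the resulting set $Z_y$.

A \emph{candidate} is a pair $(y,u)$ such that
\[ y\in\Pi,\qquad u\in(y+Z_y)\cap U,\qquad\nm{z(u)-y}<3t. \]
The last condition forces $\nm{u-y}<s$, by \eqref{eq:linear}. Hence the points $u$ of the candidates have constant intensity $\lambda=p\lambda_0$ on $U$, where
\[ \lambda_0=\Big(\frac{3t}{3t+3t^2}\Big)^d\frac{\tau_d}{2d\,s^d|B^d|}=\frac{e^{\gamma d}}{2d(1+t)^{2d}D}\geq\frac{e^{\gamma d/2}}{2dD}. \]
Call a candidate $(y,u)$ \emph{isolated} if no point of $\Pi$ other than $y$ lies within distance $3t+3t^2$ of $z(u)$. By the Mecke formula, the expected number of isolated candidates is $e^{-1}\lambda|U|$.

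Let $(y,u)$ and $(y',v)$ be distinct isolated candidates. If $y=y'$, then $\nm{u-v}\geq s$ and $\nm{z(u)-z(v)}<6t$. By \eqref{eq:linear},
\[ \nm{x(u)-x(v)}>\tfrac13(2s-6t)=2, \]
so $u$ and $v$ are not adjacent. If $y\neq y'$, then isolation gives $\nm{z(u)-z(v)}^2>9t^4=8\eps\rho^2$. So $(u,v)$ is not $\eps$-tight, by Lemma~\ref{lem:tight}(ii).

By the bivariate Mecke formula, the expected number of ordered pairs of candidates with $y\neq y'$ and with $(u,v)$ in a given Borel set $A\subseteq U^2$ is $\lambda^2|A|$. Lemma~\ref{lem:tight}(i) now bounds the expected number of unordered adjacent pairs of isolated candidates by $\lambda^2e^{-\eps d/2}D|U|$. Deleting one member of each such pair, we obtain
\[ \alpha\geq\lambda|U|\big(e^{-1}-\lambda e^{-\eps d/2}D\big). \]
Choose $p$ so that $\lambda=\min\{\lambda_0,\ e^{\eps d/2}/(2eD)\}$. Then
\[ \frac{\alpha|B^d|}{|U|}\geq\frac{\lambda|B^d|}{2e}\geq\rho^{-d}\min\Big\{\frac{e^{\gamma d/2}}{4ed},\ \frac{e^{\eps d/2}}{4e^2}\Big\}. \]
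Since $\eps/2=\gamma^4/3072\leq\gamma/2$ and $4e^2<30$, this completes the proof.
\end{proof}

\section{Concluding Remarks}

\begin{enumerate}\itemsep3pt

\item The exponential rate of $f(B^d)$ is still undetermined. For large $d$ we now have
\[ 2.599^{-d}\leq F(B^d)\leq f(B^d)\leq2.447^{-d}. \]
By Theorem~\ref{thm:kissing}, the base $\rho$ in the lower bound can be decreased precisely if the base $2/\sqrt3$ for kissing numbers can be increased.

\item A similar obstacle explains the convexity hypothesis in Proposition~\ref{prop:convexity}. Let $L\subseteq\RR^j$ be a symmetric convex body with translative packing density $\operatorname{dens}(L)$. Let $K\subseteq\RR^d$ be the convex hull of $L\times\{0\}$ and $\{0\}\times B^{d-j}$, so that $|K|=|L||B^{d-j}|/\binom dj$. Place translates of $K$ at a fine net of a large cube of side $R$ in $\RR^j\times\{0\}$. Their union has volume $(1+o(1))R^j|B^{d-j}|$, and at most $(1+o(1))R^j\operatorname{dens}(L)/|L|$ of them are disjoint. Thus
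\[ f(K)\leq\operatorname{dens}(L)\Big/\binom dj. \]
For $j=\lfloor2d/3\rfloor$ we have $\binom dj=3^{d+o(d)}2^{-j}$. So a bound $f(K)\geq b^{-d}$ with $b<3$, valid for all symmetric bodies in high dimension, would exponentially improve Minkowski's packing bound $2^{-j}$ for every $L$, including the Euclidean ball.

\item The two estimates in \eqref{eq:mainf} differ by the factor $d\log d$ lost in \eqref{eq:comparison}. Does $F(B^d)$ satisfy the same lower bound as $f(B^d)$?

\end{enumerate}

\end{document}
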